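# Counting De Bruijn Tori and Dense Repeat-Free Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** An array is repeat-free if no $k\times\cdots\times k$ pattern occurs in it twice. A de Bruijn torus is a periodic array in which each of the $N$ possible patterns occurs exactly once. We count both as $k\to\infty$. First, the number of $q$-ary de Bruijn tori of size $q^k\times q^{k(k-1)}$ is shown to lie between $(q/e)^{N+o(N)}$ and $(q!)^{N/q+o(N)}$. Thus there are exponentially many for every $q\ge3$, and the base of the exponential is asymptotic to $q/e$ as $q$ grows. We then consider repeat-free cubes, in any dimension $d\ge2$, that use a fraction $\alpha$ of all patterns. Their capacity is exactly $\ln q-1-\frac{1-\alpha}{\alpha}\ln(1-\alpha)$ nats for $\alpha\le1-q^{-1/2}$, and is within $q^{-1/2}$ of this value for every $\alpha<1$.

## I. Introduction

De Bruijn sequences were counted exactly long ago. Over $q$ letters there are $(q!)^{N/q}/N$ of span $k$, where $N=q^k$ [2], [3]. Their two-dimensional analogues, known as de Bruijn tori or perfect maps, serve as position codes, and no comparable count is available for them.

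Motivated by the reconstruction of stored DNA from its substrings, Elishco, Gabrys, Yaakobi and Médard [1] studied words and arrays in which every pattern occurs at most once. They proved that $d$-dimensional repeat-free cubes of side $n$ have full capacity when $k^d\approx a\log_q n^d$ with $a>1$. They also pointed out that the number of de Bruijn tori is unknown. Marcovich and Yaakobi [4] gave further conditions for full rate, together with an encoder. These results concern arrays that use a vanishing fraction of the patterns. Here we treat the dense regime $k^d=\log_qn^d+O(1)$, in which the constraint costs a positive rate.

Work on tori has concentrated on existence and construction [5]–[12]. The shift construction of Ma [5] and Cock [7] produces tori of size $q^k\times q^{k(k-1)}$, but only $e^{o(N)}$ of them, where now $N=q^{k^2}$. We know of no earlier lower bound exponential in $N$, and of no exact capacity at a positive density for $d\ge 2$.

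We prove two main theorems. Theorem 11 shows that the number of tori of the above size is at least $(q/e)^{N+o(N)}$. Since $(q!)^{1/q}=(q/e)(1+O(\ln q/q))$, this matches a simple upper bound asymptotically as $q$ grows. Theorem 13 gives the exact capacity of repeat-free cubes up to density $1-q^{-1/2}$. In this range, overlapping windows collide, to exponential order, as if they were independent. Some gaps remain: for fixed $q$ the two bounds on tori do not meet, and the lower bound is trivial for $q=2$.

The lower bounds come from building many arrays at once and requiring distinctness only among windows at the same position. That condition is unchanged when rows are permuted, so the minimum-degree argument behind the Blakley–Roy inequality [13] applies to it. Boundaries are handled by the rearrangement theorem of Beneš [14] and a reflection argument in the spirit of [15]. Runs of zeros act as markers, as in [1]. The upper bound for cubes combines a new inequality for products over windows with random-order exposure [16] and a calibrated form of weak regularity [17], [18].

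Section II fixes notation and describes the markers. Section III counts synchronized families of arrays, and Section IV applies this to tori. Sections V and VI prove the lower and upper bounds for cubes. Section VII lists open problems.

## II. Preliminaries

Let $\Sigma=\mathbb Z_q$, ordered $0<1<\dots<q-1$, and let $[n]=\{0,\dots,n-1\}$. In dimension $d$, put $K=k^d$ and $N=q^K$. A *window* is a translate of $[k]^d$. Its content is a *pattern*, that is, an element of $V=\Sigma^{[k]^d}$. Asymptotic notation refers to $k\to\infty$ with $q$ and $d$ fixed, and $k$ is always assumed large.

**Definition 1.** $\mathcal W^d_k(n)$ is the set of arrays in $\Sigma^{[n]^d}$ whose windows have distinct contents. For $d=2$ and $RS=N$, $B_k(R,S)$ is the number of arrays on $\mathbb Z_R\times\mathbb Z_S$ in which every pattern occurs exactly once.

Define
$$\Phi(\alpha)=\int_0^\alpha\ln\frac1{1-t}\,dt=\alpha+(1-\alpha)\ln(1-\alpha),\qquad \Phi(1)=1 .$$
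A uniformly random map from $M$ points to $M'\ge M$ points is injective with probability
$$\prod_{i<M}(1-i/M')\ge e^{-M'\Phi(M/M')}. \tag{1}$$

Besides standard concentration inequalities, we use the following two results. A *necklace* is a word that is lexicographically least among its rotations.

**Lemma 2** ([19]). *List the necklaces of length $k$ in lexicographic order, replace each by its shortest period, and concatenate. The result is a cyclic de Bruijn sequence of span $k$.*

**Lemma 3** (local lemma, from [20, Lemma 5.1.1]). *Suppose each event $E$ of a finite family is mutually independent of the events outside a subfamily that contains $E$ and has total probability at most $1/4$. Then with positive probability no event occurs.*

We next show how to locate the markers of an array by reading few of its letters. Set
$$\ell=\lceil\ln^2k\rceil,\qquad m=\lfloor\tfrac12\log_qk\rfloor,\qquad b=\lfloor\sqrt m\rfloor .$$
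Let $w\in\Sigma^{\mathbb Z_k^d}$ with $d\ge1$. A *factor* of $w$ is a word of length $\ell$ read cyclically along an axis-parallel line. It is *low* if it begins with $m$ zeros.

On each axis-parallel line, the *separators* are the intervals of length $b$ in $[k]$ that start at multiples of $\lfloor m/2\rfloor$. The *shield* $F(w)$ consists of all separators, together with all sites at cyclic distance less than $\ell$, along the same line, from the start of an all-zero separator.

Call $w$ *typical* if, in each direction:

- its $K$ factors are distinct;
- some factor is low, and none is all zero;
- at most $K/\ell^2$ factors begin with $b$ zeros.

Typicality is invariant under translation.

**Lemma 4.** *(a) Every low factor of $w$ lies inside $F(w)$. If $w'$ agrees with $w$ on $F(w)$, then $F(w')=F(w)$, and the two arrays have the same low factors in the same places.*

*(b) All but $o(N)$ arrays are typical, and typical arrays have $|F(w)|=o(K)$.*

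*Proof.* Every cyclic interval of length $m$ contains a separator. So a low factor contains an all-zero separator and lies in $F(w)$. The set $F(w)$ depends only on the letters in the separators. This proves (a).

In a random array, two given factors in the same direction coincide with probability $q^{-\ell}=o(K^{-2})$. A given factor is all zero with the same probability. A line contains $\lfloor k/m\rfloor$ disjoint intervals of length $m$, each all zero with probability at least $k^{-1/2}$. The last condition follows from Markov's inequality, because $q^{-b}\ell^2\to0$. Finally, a typical array has $|F(w)|=O(Kb/m+K/\ell)$. ∎

## III. Counting Synchronized Arrays

**Definition 5.** Let $I\subseteq\mathbb Z_k^d$, and call a site $v\in\mathbb Z^d$ *free* if $v\bmod k\in I$. Let $\Omega$ be a set of $M$ labels. A *stack* on a box assigns a function $x_v:\Omega\to\Sigma$ to every free site of the box. Equivalently, it is a list of $M$ partial arrays, called *sheets*.

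A window contains exactly one site of each residue class modulo $k$, so it defines a *state* $\Omega\to\Sigma^I$. The stack is *valid* if the state of every window is injective.

**Example 6.** Take $\Omega=\Sigma^I$ and $x_v(e)=e(v\bmod k)$. Every state is the identity, so this stack is valid. We call it the *periodic stack*.

**Lemma 7.** *Let $\mathcal S\subseteq\mathcal R_0\times\dots\times\mathcal R_{k-1}$ have density $p>0$, and let $n\ge k$. Consider sequences $(r_j)_{j\in[n]}$ with $r_j\in\mathcal R_{j\bmod k}$. For at least a fraction $(p/2k)^n$ of them, every $k$ consecutive terms, indexed by their residues modulo $k$, form an element of $\mathcal S$.*

*Proof.* While some line in a direction $i$ meets the current set in at least one but fewer than $(p/2k)|\mathcal R_i|$ points, delete those points. Each line is treated at most once, so at most half of $\mathcal S$ is deleted.

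Choose the first $k$ terms from the remaining set. Each later term $r_j$ replaces $r_{j-k}$, and there are at least $(p/2k)|\mathcal R_{j\bmod k}|$ ways to do this within the remaining set. ∎

**Lemma 8.** *Let $M\le q^{|I|}$, and let $p$ be the probability that a random map $\Omega\to\Sigma^I$ is injective. For $n\ge k$, at least a fraction $(p/(2k)^d)^{n^d}$ of the stacks on $[n]^d$ are valid.*

*Proof.* Let $p_j$ be the fraction of valid stacks on $[n]^j\times[k]^{d-j}$, so that $p_0=p$. Cut this box into layers perpendicular to direction $j$. Whether $k$ consecutive layers are valid depends only on their contents, indexed by residues modulo $k$. Lemma 7 therefore gives $p_j\ge(p_{j-1}/2k)^n$, and the claim follows by iteration. ∎

To insert a stack into a given torus we must also control its boundary. For the rest of this section $\Omega=\Sigma^I$, so valid states are bijections. The next lemma is Beneš's [14].

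**Lemma 9.** *Let two bijective states agree in all coordinates outside $J\subseteq I$. Then they are joined, through bijective states, by at most $2|J|$ steps, each changing a single coordinate in $J$.*

*Proof.* Let the states be $\phi,\phi'$, and pick $u\in J$. For every label $e$, draw an edge from $\phi(e)|_{I\setminus u}$ to $\phi'(e)|_{I\setminus u}$. This bipartite multigraph is $q$-regular, so by König's theorem it has a proper edge colouring $c:\Omega\to\Sigma$. Replacing coordinate $u$ by $c$ keeps both states bijective, and makes them agree outside $J\setminus u$. Apply induction. ∎

**Lemma 10.** *Let $d=2$, and let $I$ be invariant under $(u_1,u_2)\mapsto(k-1-u_1,u_2)$. Let $\Lambda\ge k^2$ and $H\ge k^3\Lambda$. Consider valid stacks on $[\Lambda]\times[H]$ that agree with the periodic stack in the first and last $k$ rows and columns. Their number is at least*
$$\exp\Big(M\Lambda H\Big(\frac{|I|}{K}\ln q-1-o(1)\Big)\Big),$$
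*uniformly in $I$, $\Lambda$ and $H$.*

*Proof.* Let $L$ and $n$ be the largest multiples of $k$ with $2L+5k\le\Lambda$ and $n+4k^2L+2k\le H$. Then $2L\sim\Lambda$ and $n\sim H$. A *period* is a group of $k$ consecutive rows or columns that starts at a multiple of $k$.

*Part 1: The left side.* Let $\mathcal S$ be the set of valid stacks on $[L]\times[k]$ whose first $k$ columns are those of the periodic stack. Fill the other columns at random from left to right. A new column with $c$ free sites keeps the state bijective exactly when it is bijective on each of the $M/q^c$ fibres of the preceding $k-1$ columns. By (1), this has probability at least $e^{-M}$.

So $\mathcal S$ has density at least $e^{-ML}$ in the product of its $k$ sets of rows. Lemma 7 gives at least
$$Z=\exp\Big(nM\Big((L-k)\frac{|I|}{K}\ln q-L\Big)-n\ln 2k\Big)$$
valid stacks on $[L]\times[n]$ whose first $k$ columns are those of the periodic stack.

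*Part 2: The top and bottom.* We claim that every $s\in\mathcal S$ is joined to the periodic element by at most $2kL$ single-row changes within $\mathcal S$.

For $k\le a\le L$, let $s^{(a)}$ agree with $s$ in columns less than $a$ and continue $k$-periodically from there. Then $s^{(L)}=s$, and $s^{(k)}$ is the periodic element. The stacks $s^{(a+1)}$ and $s^{(a)}$ differ only in columns $a,a+k,\dots$. In each of the two stacks, all windows meeting these columns have one and the same state, and the two states differ in at most $k$ coordinates. Apply Lemma 9, making each step simultaneously in columns $a,a+k,\dots$. Each step changes one row and preserves validity. This proves the claim.

A single-row change can be realized by adjoining a copy of the adjacent period of rows with that row changed. Every window across the two periods then sees either the old or the new element of $\mathcal S$. Adjoining $2kL$ periods above and below each stack from Part 1, we obtain at least $Z$ *half-stacks*. These are valid, and they agree with the periodic stack in their first $k$ columns and in their first and last $k$ rows.

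*Part 3: The right side.* The last $k$ columns of a half-stack take at most $q^{MkH}$ values. By Cauchy–Schwarz, at least $Z^2q^{-MkH}$ ordered pairs $(x,x')$ of half-stacks agree in those columns.

The mirror image of $x'$ is valid, by the symmetry of $I$. Its first period of columns is the last period of $x$ in reverse order. We bridge the two with two intermediate periods. In every row, the entries $(A,B)$ in a pair of free columns $u,\ k-1-u$ take the successive values
$$(A,B),\quad(A,A+B),\quad(B,A+B),\quad(B,A),$$
and a middle column, if there is one, stays unchanged. Each step changes only one member of the pair. So a window in the bridge sees one of these four values in each pair, and each is an invertible function of $(A,B)$. Hence the bridge is valid.

After the mirror image, add a second bridge to restore the order of the columns, and continue with the periodic stack up to width $\Lambda$.

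In the top and bottom $k$ rows of the result, every row segment of length $k$ is an invertible function of the corresponding row of the identity state. We may therefore add $k$ rows of the periodic stack above, and at least $k$ below, to reach height $H$. Distinct pairs $(x,x')$ give distinct stacks, and $Z^2q^{-MkH}$ is of the stated size. ∎

## IV. Capacity of De Bruijn Tori

In this section $d=2$ and $Q=q^k$.

**Theorem 11.** *For every $q\ge2$ the following hold.*

*(a) $\ln B_k(Q,Q^{k-1})\ge N(\ln q-1-o(1))$.*

*(b) If $q\ge4$ is even and $k$ is a power of two, then $\ln B_k(\sqrt N,\sqrt N)\ge N(\ln(q/2)-1-o(1))$.*

*(c) Whenever $RS=N$, we have $B_k(R,S)\le q^{k(R+S)}(q!)^{N/q}$.*

For (a), we construct one torus that is almost covered by copies of periodic stacks, and then refill them using Lemma 10. The rows of the torus are shifts of the sequence $D:\mathbb Z_Q\to\Sigma$ of Lemma 2.

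Let $\Lambda$ be the least power of $q$ that is at least $k^2$. Put $h=\Lambda^2$ and $\Delta=kq^{k-\ell}$. For $t\in\mathbb Z_Q$, let $\|t\|$ be the cyclic distance from $t$ to $0$.

**Lemma 12.** *There is a partition of $\mathbb Z_Q$ into bundles, each with a set $I\subseteq\mathbb Z_k$ invariant under $u\mapsto k-1-u$, with the following properties.*

1. *As $p$ runs through a bundle, the words $(D(p+a))_{a\in[\Lambda]}$ agree wherever $a\bmod k\notin I$. On the other positions they run once through the sheets of the periodic stack for $I$.*
2. *Any two members of a bundle are at distance at most $\Delta$.*
3. *For all but $o(Q)$ positions, the bundle has $|I|=k-o(k)$.*

*Proof.* Write a word of length $k$ as $z=\xi\zeta$ with $|\zeta|=\ell$. Let
$$F^+=F(z)\cup[0,3\ell)\cup[k-3\ell,k).$$
This set depends only on the prefix $\xi$. By Lemma 4(a), agreement on $F^+$ is an equivalence relation on prefixes. Consider a class that contains the prefix of a typical necklace $z^*$. Note that $z^*$ begins with $m$ zeros.

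Take $\xi$ in this class and any $\zeta$, and compare $z=\xi\zeta$ with its rotation starting at $i\ne0$.

- If the factor at $i$ is not low, the rotation is larger.
- If it is low and $i\le k-2\ell$, it lies in $F^+$ and inside $\xi$. It therefore equals the factor of $z^*$ at $i$, which differs from the factor at $0$.
- If it is low and $i>k-2\ell$, the first $3\ell$ letters of the rotation lie in $F^+$. They differ from the first $3\ell$ letters of $z$, since otherwise the factor of $z^*$ at $0$ would reappear at $k-i$.

In every case the comparison is strict, and its outcome is the same for all $\xi$ in the class. So the necklaces with prefix $\xi$ are aperiodic, and their list of suffixes $\zeta_1<\dots<\zeta_J$ depends only on the class. Consequently $D$ contains the *segment* $\xi\zeta_1\xi\zeta_2\cdots\xi\zeta_J$ for every $\xi$ in the class.

By Lemma 4(b), such segments cover all but $o(Q)$ positions. There are at most $q^{k-\ell}$ segments, so only $o(Q)$ positions lie within $\Lambda$ of the end of one.

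Take any other position of a segment, say at offset $i$. Let $I$ consist of those $u$ for which neither $i+u$ nor $i+k-1-u$ lies in $F^+$ modulo $k$. The bundle of this position consists of the positions at offset $i$ in the segments obtained by changing $\xi$ arbitrarily on $i+I$. All remaining positions form singleton bundles with $I=\emptyset$.

Properties 1 and 3 follow. Property 2 holds because the necklaces involved share their first $\ell$ letters, and all necklaces with a given such prefix occupy an interval of length at most $\Delta$. ∎

*Proof of Theorem 11(a).* Let $(t_j)$ be a cyclic sequence over $\mathbb Z_Q$ of length $Q^{k-1}$ whose differences $t_{j+1}-t_j$ form a de Bruijn sequence of span $k-1$. Every de Bruijn sequence of span $k-1$ over $\mathbb Z_Q$ arises in this way, since its letters sum to $0$ for $k\ge3$. Define
$$X(a,j)=D(a+t_j).$$
The *address* $(a+t_j,\dots,a+t_{j+k-1})$ of the window at $(a,j)$ runs once through $\mathbb Z_Q^k$. So $X$ is a de Bruijn torus. This is the construction of [5], [7]. We now choose $(t_j)$ carefully.

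*Part 1: Tracks.* For $p\in\mathbb Z_Q^k$, put $\delta_j=p_{j+1}-p_j$, with indices modulo $k$. Call $p$ a *leader* if
$$h\mid\delta_0,\qquad\|\delta_0\|>h,\qquad\|\delta_j\|>\|\delta_0\|+2h\quad(j\ne0).$$
Let $p^{(i)}$ be $p$ with $i$ added to $p_1$. The *track* of $p$ is the concatenation $p^{(0)}p^{(1)}\cdots p^{(h-1)}$.

Any $k$ consecutive terms of the track form a rotation of some $p^{(i)}$. In $p^{(i)}$ all cyclic differences are nonzero, and the one with index $0$ has strictly the smallest norm. Hence the differences of these $k$ terms determine the rotation, then $i$, and then $p$ up to an additive constant. The rotation and $i$ determine the place in the track.

So the tracks, taken up to additive constants, give edge-disjoint trails in the de Bruijn graph whose edges are the words of length $k-1$ over $\mathbb Z_Q$. These trails avoid all edges containing a $0$, and such edges connect every vertex to the all-zero vertex. Replacing each trail by a single edge therefore leaves a balanced connected graph. An Euler circuit of that graph gives a sequence $(t_j)$ that contains every track up to an additive constant.

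For each leader $p$, the torus $X$ now contains a $\Lambda\times hk$ box whose row $ik+j$ reads $D$ from position $p^{(i)}_j$. Fix a residue $c$, and keep only the leaders with $p_0\equiv c\pmod\Lambda$. The address of a window inside such a box determines $p$. Thus different boxes share no window, and there are at most $(1+o(1))N/(\Lambda hk)$ boxes.

*Part 2: Families.* The *family* of $p$ consists of all $p'$ such that $p'_0=p_0$, $p'_1=p_1$, and $p'_j$ lies in the bundle of $p_j$ for every $j\ge2$. Let $I(p)\subseteq\mathbb Z_k^2$ have the set of that bundle as its row $j$, with rows $0$ and $1$ empty.

Call a leader *safe* if $\|\delta_j\|>\|\delta_0\|+2h+2\Delta$ for all $j\ne0$. By property 2 of Lemma 12, every member of the family of a safe leader is a leader. By property 1, the boxes of this family agree off the free sites, and on the free sites they form the periodic stack for $I(p)$.

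Replace that stack by any stack counted in Lemma 10, with $H=hk$. At each position within the boxes, the set of patterns seen across the family is unchanged. A window that contains an altered site lies inside the box of that site. So the result is again a de Bruijn torus, and distinct families may be refilled independently. Therefore
$$\ln B_k(Q,Q^{k-1})\ge\sum_p\Lambda hk\Big(\frac{|I(p)|}{K}\ln q-1-o(1)\Big), \tag{2}$$
where $p$ runs over the members of all families that contain a safe leader with $p_0\equiv c$.

*Part 3: Counting.* For a uniformly random $p$, any two of the $\delta_j$ are independent and uniform. So with probability $1-o(1)$, the numbers $0,\|\delta_0\|,\dots,\|\delta_{k-1}\|$ differ pairwise by more than $4h+2\Delta$. By cyclic symmetry, $\|\delta_0\|$ is the smallest norm in a fraction $1/k$ of these cases. Lowering $p_1$ by less than $h$ then produces a safe leader. Hence there are at least $(1-o(1))N/(hk)$ safe leaders.

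The set of safe leaders is invariant under adding a constant to all entries, so each $p_j$ is uniform over it. By property 3, the average of $|I(p)|$ is $(1-o(1))K$. For a suitable $c$, the sum of $|I(p)|/K$ in (2) is therefore at least $(1-o(1))N/(\Lambda hk)$. Together with the bound on the number of boxes, this proves (a). ∎

*Proof of Theorem 11(b).* Put $q'=q/2$, and regard letters as pairs in $\mathbb Z_2\times\mathbb Z_{q'}$. Let $n_0=2^{K/2}$, which is a multiple of $k$. A binary $n_0\times n_0$ de Bruijn torus exists because $k$ is even [6]. Repeat it periodically as the first component.

For the second component, split $\mathbb Z_k^2$ into sets $I_1,I_2$ of size $K/2$. Let $\pi$ be a cyclic permutation of $\mathbb Z_{q'}^{I_1}$, a set of size $\sqrt N/n_0$. By Lemma 9, the identity state is joined to the state $\pi$ in at most $K$ steps. Make one step per period of columns, and then stay constant. This gives a valid stack for $I_1$, of width $n_0$, that is $k$-periodic vertically.

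Place its sheets $e,\pi(e),\pi^2(e),\dots$ side by side. Each sheet ends with the period with which the next begins. This fills the sites in $I_1$. Fill the sites in $I_2$ in the same way, with rows and columns exchanged.

The first component of a window determines its position modulo $n_0$, and the second component then determines the rest. So we have a de Bruijn torus.

Tile all but $o(n_0^2)$ sites of $[n_0]^2$ by $k^2\times k^5$ boxes that are aligned with periods and avoid the first $K+1$ periods in each direction. In the second component, the translates of each box by $n_0\mathbb Z^2$ form the periodic stack with $I=\mathbb Z_k^2$. Refill them using Lemma 10 over $q'$ letters. ∎

*Proof of Theorem 11(c).* Read the array row by row, and record the letters in its first $k-1$ rows and columns. Every other site is the last corner of a window whose remaining letters, its *stem*, have already been read. Different occurrences of a stem are followed by different letters. So the array is determined by the recorded letters and one ordering of $\Sigma$ for each of the $N/q$ stems. ∎

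## V. Capacity of Dense Repeat-Free Arrays

**Theorem 13.** *Let $q\ge2$, $d\ge2$ and $0<\alpha<1$. Let $n=n(k)$ satisfy $n^d/N\to\alpha$, and put*
$$C(\alpha)=\ln q-\frac{\Phi(\alpha)}{\alpha}=\ln q-1-\frac{1-\alpha}{\alpha}\ln(1-\alpha).$$
*Then*
$$C(\alpha)-o(1)\le\frac{\ln|\mathcal W_k^d(n)|}{n^d}\le C(\alpha)+\eta+o(1),$$
*where $\eta=0$ if $\alpha\le1-q^{-1/2}$, and $\eta=q^{-1/2}$ otherwise.*

For instance, for $q=4$ and $\alpha=1/2$, the capacity in the base-$q$ normalization of [1] is $C(1/2)/\ln4\approx0.779$ in every dimension $d\ge2$. We prove the lower bound here and the upper bound in Section VI.

*Proof of the lower bound.* Fix $\beta\in(\alpha,1)$. Set $L=q^{\ell^2}$ and $H=kL^2$.

*Part 1: Subcubes.* Identify $[k]^d$ with $\mathbb Z_k^d$. For each typical pattern $w$ whose least factor in the first direction starts at the origin, let $\mathcal C(w)$ be the set of patterns that agree with $w$ on $F(w)$.

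By Lemma 4(a), all members of $\mathcal C(w)$ have the same shield. Each has a unique least factor in the first direction, located at the origin, and has no all-zero factor. Hence the distinct sets $\mathcal C$ and all their cyclic translates are pairwise disjoint. They cover all typical patterns, so
$$K\sum_{\mathcal C}|\mathcal C|=(1-o(1))N .$$

*Part 2: Sheets with distinct windows.* Fix $\mathcal C$, with shield $F$. Choose disjoint sets $Z_1,\dots,Z_d$ outside $F$, each of size $2\ell^2$, such that the $i$th coordinate is constant on $Z_i$. This is possible because $|F|=o(K)$ and $d\ge2$. Let $I$ be the complement of $F\cup Z_1\cup\dots\cup Z_d$, so that $|I|=K-o(K)$.

Take a valid stack on $[H]^d$ with $M=\lceil\beta q^{|I|}\rceil$ sheets, and complete each sheet as follows.

- At a site whose residue lies in $F$, write the letter prescribed by $\mathcal C$.
- Associate the residues in $Z_i$ with the $2\ell^2$ digit places in base $q$. At a site $v$ whose residue lies in $Z_i$, write the corresponding digit of $\lfloor v_i/k\rfloor$.

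The window at $v$ is a cyclic translate of a member of $\mathcal C$, so its content determines $\mathcal C$ and $v\bmod k$. Its sites with residues in $Z_i$ share their $i$th coordinate, so they spell a single number, which determines $v_i$. Its free letters then determine the sheet.

Doing this for every $\mathcal C$, we obtain sheets whose windows are all distinct and contain no run of $\ell$ zeros. Their total volume is $\sum_{\mathcal C}MH^d=(\beta+o(1))N$. By Lemma 8 and (1), the number of choices is at least
$$\exp\big(N(\beta\ln q-\Phi(\beta)-o(1))\big). \tag{3}$$

*Part 3: Blocks.* Cut each sheet along a grid of side $L$, with an independent uniform offset for each sheet, and keep the complete *blocks*. They retain a fraction $1-o(1)$ of the volume. A *boundary window* is a window inside a block that touches a face of that block. We claim that the offsets can be chosen so that:

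$(*)$ for every proper sub-box $S\subset[k]^d$, possibly empty, and every $\xi\in\Sigma^S$, at most $(4d/L)\,q^{K-|S|}$ boundary windows restrict to $\xi$ on $S$.

At most $q^{K-|S|}$ windows restrict to $\xi$, and each becomes a boundary window with probability at most $2d/L$. Different sheets contribute independently, and each contributes at most $H^d$. Since $K-|S|\ge k$, the Chernoff bound gives failure probability at most $\exp(-q^{k/2})$. A union bound over the $O(k^{2d}N)$ pairs $(S,\xi)$ proves the claim.

*Part 4: Gaps.* Arrange the blocks, in a fixed order, in a grid with gaps of thickness $k-1$ between them. Since $\beta>\alpha$, there are enough blocks to fill a cube of side slightly larger than $n$. No window meets two blocks. A window that is not inside a block is a *gap window*. There are $O(kN/L)$ gap windows.

Every gap window contains a full cross-section of the first or last layer of some gap. In each such layer, choose one coordinate direction. Write a run of $\ell$ zeros in that direction from every site whose coordinates within the layer are multiples of $\lfloor k/2\rfloor$. Every gap window now contains a run of $\ell$ zeros, so it differs from all windows inside blocks. Each window contains only $O(\ell)$ of the sites just written.

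Fill the other gap sites independently and uniformly at random. For distinct gap windows $v,v'$, let $E_{v,v'}$ be the event that their contents are equal. Let $P_v\subsetneq[k]^d$ be the sub-box of positions of $v$ that lie in a block, and put $S=P_v\cap P_{v'}$. The event imposes at least $K-|S|-O(\ell)$ equations that involve a random letter.

Suppose first that $v$ and $v'$ overlap. The equations form paths, so $\Pr(E_{v,v'})\le q^{-(k-O(\ell))/2}$. For each $v$ there are at most $(2k)^d$ such $v'$.

Suppose next that they are disjoint. Then $\Pr(E_{v,v'})\le q^{-(K-|S|)+O(\ell)}$, and the probability is zero unless the two windows agree on $S$. Fix $v$ and a nonempty value $P'$ of $P_{v'}$. Sliding $v'$ into its block, by a vector that depends only on $P'$, produces distinct boundary windows. By $(*)$, at most $(4d/L)q^{K-|S|}$ such $v'$ agree with $v$ on $S$. For $P'=\emptyset$, use the bound on the number of gap windows.

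There are $O(k^{2d})$ values of $P'$. Hence, for every $v$,
$$\sum_{v'}\Pr(E_{v,v'})\le\frac{q^{O(\ell)}}{L}+o(k^{-d})=o(k^{-d}).$$
The event $E_{v,v'}$ is independent of all events whose two windows avoid both $v$ and $v'$. Only $O(k^d)$ windows meet $v$ or $v'$, so Lemma 3 applies and gives a filling with no repeated window. Crop the result to $[n]^d$.

*Part 5: Counting.* The chosen stacks are determined by the final array, the offsets, and the $(\beta-\alpha+o(1))N$ letters of the sheets that were discarded. There are $e^{o(N)}$ possible offsets. By (3),
$$\ln|\mathcal W_k^d(n)|\ge N(\alpha\ln q-\Phi(\beta)-o(1)).$$
Letting $\beta\downarrow\alpha$ completes the proof. ∎

**Remark 14.** For $q=2$, the formula $C(\alpha)$ cannot hold at all densities. In Part 2, use $\beta=\ln2$ for some of the sets $\mathcal C$, and use the periodic stack for the others. For $\ln2<\alpha<1$, choosing the proportion suitably gives
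$$\ln|\mathcal W_k^d(n)|\ge N\Big((1-\alpha)\ln\frac1{2-2\ln2}-o(1)\Big).$$
The coefficient of $N$ is positive. It is the tangent at $\ln2$ to the strictly concave function $\alpha C(\alpha)$, and so exceeds that function.

## VI. Upper Bound for Repeat-Free Arrays

Split a pattern into four parts:

- its last corner;
- the remainder $R$ of the line through that corner in the first direction;
- the remainder $C$ of the hyperplane through that corner perpendicular to the first direction;
- the rest, denoted $\omega$.

Put $s=k^{4d}$. A *rectangle* is a set of patterns in which $\omega$ is fixed, $R$ and $C$ range over given sets of size $s$, and the corner letter is arbitrary. A rectangle has $qs^2$ elements, and there are at most $N^{2s+1}$ rectangles.

The following inequality is where $d\ge2$ is needed.

**Lemma 15.** *Fix $1<Y<\sqrt q$ and $\varepsilon>0$, and let $k$ be large. Suppose $y:V\to[0,Y]$ has mean at most $1+\varepsilon$ on every rectangle. If $w_1,\dots,w_r$ are the contents of the windows of a uniformly random array on a box, then*
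$$\mathbb E\prod_{v}y(w_v)\le(1+2\varepsilon)^r .$$

*Proof.* Write a site as $(i,j)$, where $i$ is its first coordinate and $j$ comprises the others. Order the values of $j$ lexicographically, with the second coordinate changing fastest. A *row* has fixed $j$, and a *column* has fixed $i$.

Index windows by their last corners $v=(i,j)$, and write $\omega_v,R_v,C_v$ for their parts. Let $\Gamma_v$ denote the letters at sites $(i',j')$ with $i'<i$ and $j'<j$. These include $\omega_v$. The $k-1$ sites preceding $v$ in its row make up $R_v$, and the $k-1$ sites preceding $v$ in its column belong to $C_v$. Let $\bar y(\omega,R,C)$ be the mean of $y$ over the corner letter.

We will define lists $\mathcal R_v$ and $\mathcal C_v$ that depend only on $\Gamma_v$. Given these lists, put
$$\rho_v=\mathbf 1[R_v\in\mathcal R_v],\qquad\gamma_v=\mathbf 1[C_v\in\mathcal C_v],$$
$$\lambda_v=\frac{y(w_v)\,Y^{\rho_v-\gamma_v}}{1+2\varepsilon},\qquad\lambda'_v=\frac{y(w_v)\,Y^{\gamma_v-\rho_v}}{1+2\varepsilon}.$$
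At sites that are not last corners of windows, put $\lambda=\lambda'=1$. The lists are defined recursively by
$$f_v(R)=\mathbb E\Big[\mathbf 1[R_v=R]\prod_{i'<i}\lambda_{(i',j)}\,\Big|\,\Gamma_v\Big],\qquad \mathcal C_v=\Big\{C:\sum_Rf_v(R)\,\bar y(\omega_v,R,C)>1+\varepsilon\Big\},$$
$$f'_v(C)=\mathbb E\Big[\mathbf 1[C_v=C]\prod_{j'<j}\lambda'_{(i,j')}\,\Big|\,\Gamma_v\Big],\qquad \mathcal R_v=\Big\{R:\sum_Cf'_v(C)\,\bar y(\omega_v,R,C)>1+\varepsilon\Big\}.$$
Note that $\lambda_v$ and $\lambda'_v$ depend only on letters at sites $(i',j')$ with $i'\le i$ and $j'\le j$. We prove by induction on $v$ that
$$\mathbb E\Big[\prod_{i'\le i}\lambda_{(i',j)}\,\Big|\,\text{rows before }j\Big]\le1,\qquad \mathbb E\Big[\prod_{j'\le j}\lambda'_{(i,j')}\,\Big|\,\text{columns before }i\Big]\le1. \tag{4}$$

The step is trivial unless $v$ is a last corner. The induction hypothesis gives $\sum_Rf_v(R)\le1$. Prescribing $R_v$ fixes the last $k-1$ letters of the row. Each has probability $1/q$ and carries a weight of at most $Y^2$. Applying the hypothesis to the earlier part of the row, we obtain
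$$f_v(R)\le\kappa:=(Y^2/q)^{k-1}.$$
The same two bounds hold for $f'_v$. Since $Y^2<q$, we have $s\kappa\to0$.

Suppose that $\mathcal C_v$ had $s$ elements, and let $g(R)$ be the mean of $\bar y(\omega_v,R,\cdot)$ over them. Then $\sum_Rf_v(R)g(R)>1+\varepsilon$. But $0\le f_v\le1/s$ and $\sum f_v\le1$, so this sum is at most the mean of the $s$ largest values of $g$. That is the mean of $y$ on a rectangle, a contradiction. Thus $|\mathcal C_v|<s$, and likewise $|\mathcal R_v|<s$.

Given the earlier rows, $C_v$ and $\gamma_v$ are known. The first expectation in (4), multiplied by $1+2\varepsilon$, equals
$$Y^{-\gamma_v}\sum_Rf_v(R)\,\bar y(\omega_v,R,C_v)\,Y^{\mathbf 1[R\in\mathcal R_v]}\le Y^{-\gamma_v}\sum_Rf_v(R)\,\bar y(\omega_v,R,C_v)+s\kappa Y^2 .$$
The first term on the right is at most $1+\varepsilon$. This holds by the definition of $\mathcal C_v$ if $\gamma_v=0$, and because $\bar y\le Y$ if $\gamma_v=1$. The second term is at most $\varepsilon$. The second inequality in (4) is proved symmetrically.

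Integrating row by row gives $\mathbb E\prod\lambda_v\le1$, and integrating column by column gives $\mathbb E\prod\lambda'_v\le1$. Since $y(w_v)=(1+2\varepsilon)\sqrt{\lambda_v\lambda'_v}$, the lemma follows from Cauchy–Schwarz. ∎

The set of patterns used by an array need not be evenly spread over rectangles. The next lemma describes its unevenness at negligible cost.

**Lemma 16.** *Fix an integer $T\ge1$. There is a family of $e^{o(N)}$ functions $\sigma:V\to\{0,1/T,\dots,1\}$ with the following property. For every $A\subseteq V$, some $\sigma$ in the family satisfies*
$$\Big|\sum_{w\in S}\chi(\sigma(w))\big(\sigma(w)-\mathbf 1_A(w)\big)\Big|\le\frac{3|S|}{T}$$
*for every $\chi:[0,1]\to[0,1]$ and every $S$ that is a rectangle or is $V$.*

*Proof.* Start with $\sigma=0$. Suppose that, for some such $S$ and some level set of $\sigma$, their intersection $S'$ satisfies
$$\Big|\sum_{S'}(\sigma-\mathbf 1_A)\Big|>\frac{|S'|}{T}+\frac{|S|}{T^2}.$$
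Move $\sigma$ on $S'$ by $1/T$ towards the mean of $\mathbf 1_A$ on $S'$. This keeps $\sigma$ in range, and it lowers $\sum_V(\sigma-\mathbf 1_A)^2$ by at least $2|S|/T^3$.

The process therefore stops within $T^3N/s^2$ steps. Each step is specified by $O(sK)$ bits, so the number of possible outcomes is $\exp(O(NK/s))=e^{o(N)}$. When the process stops, summing over the $T+1$ level sets gives the stated bound. ∎

*Proof of the upper bound in Theorem 13.* Fix $1<Y<\sqrt q$ and an integer $T$, and put $\varepsilon=4Y/T$. Define the convex function
$$G(u)=\int_0^u\ln\min\Big(Y,\frac1{1-z}\Big)\,dz .$$
Tile all but $o(N)$ sites of $[n]^d$ by blocks of side $k^2$. Each block contains $r\le k^{2d}$ windows.

Let $X$ be repeat-free, and let $A$ be the set of patterns occurring inside its blocks. Then $|A|=(\alpha+o(1))N$. Take $\sigma$ from Lemma 16. Give the blocks independent uniform labels in $[T]$, and let $U_t$ be the set of patterns in blocks with label less than $t$. Define
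$$g_t=\min\Big(Y,\frac1{1-t\sigma/T}\Big),\qquad y_t=g_t\,\mathbf 1_{V\setminus U_t}.$$
We show that some labelling has two properties.

*(i) Every $y_t$ has mean at most $1+\varepsilon$ on every rectangle.* For a rectangle $S$, Lemma 16 gives
$$\mathbb E\sum_Sy_t=\sum_Sg_t\Big(1-\frac{t\sigma}{T}\Big)+\frac tT\sum_Sg_t\,(\sigma-\mathbf 1_A)\le\Big(1+\frac{3Y}{T}\Big)|S| .$$
The blocks contribute independently to the sum. Each changes it by at most $Yr$, and these ranges total at most $Y|S|$. By Hoeffding's inequality, an upward deviation of $Y|S|/T$ has probability at most
$$\exp\big(-2|S|/(T^2r)\big)\le\exp(-k^{6d}/T^2).$$
There are only $\exp(O(k^{5d}))$ pairs $(S,t)$, so (i) holds with probability $1-o(1)$.

*(ii) With $t(w)$ the label of the block containing $w$,*
$$\Psi:=\sum_{w\in A}\ln g_{t(w)}(w)\ge N\big(G(\alpha)-O(1/T)-o(1)\big).$$
Let $\psi(\sigma)=T^{-1}\sum_t\ln g_t$. Then $\sigma\psi(\sigma)$ is a Riemann sum for $G(\sigma)$, with error $O(1/T)$. Lemma 16 with $S=V$, followed by Jensen's inequality, gives
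$$\mathbb E\Psi=\sum_A\psi(\sigma)\ge\sum_VG(\sigma)-O(N/T)\ge N\,G(|A|/N)-O(N/T).$$
The last step uses Lemma 16 with $\chi=1$ to compare the mean of $\sigma$ with $|A|/N$. The variance of $\Psi$ is $O(rN)$, so (ii) also holds with probability $1-o(1)$.

There are $e^{o(N)}$ pairs consisting of a function $\sigma$ and a labelling. Fix one such pair, and let $\mathcal X$ be the set of repeat-free arrays for which it satisfies (i) and (ii).

Expose a uniformly random array block by block, in order of labels. The function $y_t$ is determined by the blocks with smaller labels; replace it by zero if it violates (i). Give each window in a block with label $t$ the weight $y_t$. By Lemma 15, applied to one block at a time, the product of all weights has expectation at most $(1+2\varepsilon)^{n^d}$.

For an array in $\mathcal X$, no window in a block with label $t$ has its pattern in $U_t$. So the product equals $e^{\Psi}$, and
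$$\ln|\mathcal X|\le n^d\ln q-N\big(G(\alpha)-O(1/T)-o(1)\big).$$
Sum over the pairs, and then let $T\to\infty$ and $Y\uparrow\sqrt q$.

For $Y=\sqrt q$, the function $\Phi-G$ vanishes on $[0,1-q^{-1/2}]$. It is convex and equals $q^{-1/2}$ at $1$, so it is at most $\alpha q^{-1/2}$ at every $\alpha$. This is the required bound. ∎

## VII. Conclusion

We showed that de Bruijn tori are exponentially numerous for every $q\ge3$, and we found the base of the exponential up to a factor that tends to $1$ as $q$ grows. We also determined the capacity of repeat-free cubes exactly, in all dimensions $d\ge2$, up to density $1-q^{-1/2}$.

Several questions remain open. We conjecture that for $q\ge3$ the value $C(\alpha)$ is exact at all densities, and that there are $(q/e)^{N+o(N)}$ tori of every admissible shape whose sides are much longer than $k$. The constant $q/e$ is proved here only as a lower bound, and only for one family of two-dimensional shapes. For $q=2$, Remark 14 shows that a different formula takes over at high density, and we do not know whether binary tori with long sides are exponentially numerous. Finally, our proofs do not give efficient encoders at these rates.
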